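\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\uD}{\overline{\Delta}}
\newcommand{\lD}{\underline{\Delta}}
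\newcommand{\one}{\mathbf{1}}
\newcommand{\Cb}{C_b}
\newcommand{\Test}{\mathrm{Test}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Laplacian bounds on $\RCD(K,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every $\RCD(K,\infty)$ space the inequality $\Delta f\le\eta$ holds in the sense of distributions if and only if it holds in the heat flow sense. This answers a question of Gigli, Mondino and Semola. Their full equivalence theorem, which also covers the viscosity and comparison senses, extends to an $\RCD(K,\infty)$ space if and only if the space is $\sigma$-compact. With larger classes of test functions it extends to all of them. Applications include a criterion with exceptional sets and integrable right hand side.
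\end{abstract}

\maketitle

\section{Introduction}

An upper bound on the Laplacian of a non-smooth function is often obtained by an argument at a single point and then used in an integration by parts. One therefore needs to know that pointwise and integral formulations agree. Extending earlier work of Mondino and Semola \cite{MS21}, Gigli, Mondino and Semola \cite{GMS} proved that on $\RCD(K,N)$ spaces with $N<\infty$, for $f$ bounded and lower semicontinuous and $\eta$ bounded and continuous, it makes no difference whether $\Delta f\le\eta$ is understood:
\begin{itemize}
\item[1)] through integration by parts (Definition \ref{def:D});
\item[2)] through comparison with solutions of $\Delta g=\eta$ (Definition \ref{def:C});
\item[3)] through test functions touching $f$ from below (Definition \ref{def:V});
\item[4)] through the short time behaviour of the heat flow (Definition \ref{def:H}).
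\end{itemize}
They asked whether 1) and 4) remain equivalent when $N=\infty$. In this note we answer the question and determine how much of the rest of their theorem survives.
\begin{itemize}
\item[--] Notions 1) and 4) are equivalent on every open subset of every $\RCD(K,\infty)$ space. The upper limit in 4) can be replaced by a lower limit. Suitably strengthened forms of 2) and 3) are equivalent to them as well (Theorem \ref{thm:main}).
\item[--] The four original notions are equivalent for all $f$ and $\eta$ if and only if the space is $\sigma$-compact (Theorem \ref{thm:sigma}). On a Gaussian Hilbert space both 2) and 3) are too weak even for a quadratic polynomial (Proposition \ref{prop:OU}).
\end{itemize}

The closest result in infinite dimension that we know of is due to Gigli \cite{G22}. He showed that an almost everywhere bound in the heat flow sense sharpens a distributional upper bound, provided some distributional upper bound is already known. In \cite{GMS} the latter comes from the Laplacian comparison for the distance, and minimum points come from local compactness. Neither is available when $N=\infty$. Local compactness is also assumed in the study of subharmonicity on Dirichlet spaces in \cite{GPSV}, and in the construction of cut-off functions with bounded Laplacian in \cite{AMS16}. Such cut-off functions need not exist in general (Remark \ref{rem:nocutoff}).

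Our substitute for both tools is the obstacle problem, which preserves Lipschitz constants thanks to the Bakry--\'Emery estimate. It produces cut-off functions with Laplacian bounded from above. It also gives a variational principle (Theorem \ref{thm:var}): a lower semicontinuous function bounded from below attains its minimum after a perturbation which is small, has small Lipschitz constant and has a small upper Laplacian bound.

Several ideas are borrowed. Obstacle problems were used to build cut-off functions in finite dimension in \cite{GM15}, and Khas'minskii potentials on manifolds in \cite{MV13}. The iteration behind Theorem \ref{thm:var} is modelled on that of Borwein and Preiss \cite{BP87}, with points replaced by compact sets as in the tightness of capacities \cite{LR92}. Localization by adding a barrier and truncating is taken from \cite{G22,GMS}.

We give two applications:
\begin{itemize}
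\item[a)] a criterion of Blaschke--Privalov type, in which $\eta$ is only locally integrable and the pointwise bound is required only almost everywhere (Theorem \ref{thm:ae}). It improves on \cite{GMS} also when $N<\infty$;
\item[b)] an approximate minimum principle on arbitrary $\RCD(K,\infty)$ spaces (Theorem \ref{thm:OY}).
\end{itemize}

One point is not settled here. The necessity of $\sigma$-compactness is proved through notion 3), and we do not characterize the spaces on which 2) alone implies 1).

\section{Preliminaries and notation}

We fix an $\RCD(K,\infty)$ space $(X,\dist,\meas)$ with more than one point. Thus $(X,\dist)$ is a complete separable length space, and $\meas$ is finite on bounded sets and has full support. Put $\kappa:=\max\{-K,0\}$. We write $\|\cdot\|$ for the supremum norm. First order calculus on $W^{1,2}(X)$ is used freely.

For $\Omega\subset X$ open, $U\Subset\Omega$ means that $U$ is bounded and at positive distance from $X\setminus\Omega$. Let $\Lip_0(\Omega)$ be the space of Lipschitz functions with $\supp\phi\Subset\Omega$, and $W^{1,2}_0(\Omega)$ its closure in $W^{1,2}(X)$. We write $u\in W^{1,2}_\loc(\Omega)$, resp.\ $u\in L^1_\loc(\Omega)$, if $\chi u\in W^{1,2}(X)$, resp.\ $\chi u\in L^1(X)$, for all $\chi\in\Lip_0(\Omega)$. On proper spaces these are the usual notions. The essential lower envelope of $u$ is
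\[
u_*(x):=\sup_{r>0}\essinf_{B_r(x)}u .
\]

We recall the properties of the heat flow that we need, see \cite{AGS14,AGMR15,AGS15}. There are probability measures $p_t(x)\ll\meas$, converging weakly to $\delta_x$ as $t\downarrow0$, such that $P_tu(x):=\int u\di p_t(x)$ is a semigroup on bounded or non-negative Borel functions and a version of the self-adjoint heat semigroup on $L^2$. For bounded $u$,
\begin{equation}\label{eq:BE}
\Lip(P_tu)\le e^{\kappa t}\Lip(u),\qquad \Lip(P_tu)\le C_K(1+t^{-1/2})\|u\| .
\end{equation}
The Harnack inequality \cite[Theorem 3.1]{Li16} with exponent $2$ gives $t_K>0$ such that
\begin{equation}\label{eq:harnack}
(P_t\one_A(x))^2\le e^{\dist^2(x,y)/t}P_t\one_A(y)\qquad\text{for $A$ Borel, $x,y\in X$, $0<t\le t_K$.}
\end{equation}
For bounded Borel sets $A,B$ we have the Davies--Gaffney estimate (see e.g.\ \cite{AH05})
\begin{equation}\label{eq:DG}
\int_BP_t\one_A\di\meas\le\sqrt{\meas(A)\meas(B)}\,e^{-\dist^2(A,B)/4t}.
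\end{equation}

The resolvent is $R_\alpha u:=\int_0^\infty e^{-\alpha t}P_tu\di t$, for $\alpha>0$. If $u$ is bounded, then by \eqref{eq:BE}
\begin{equation}\label{eq:resLip}
\Lip(R_\alpha u)\le C'_K(\alpha^{-1}+\alpha^{-1/2})\|u\|,\qquad \Lip(R_\alpha u)\le\frac{\Lip(u)}{\alpha-\kappa}\quad\text{if }\alpha>\kappa .
\end{equation}
For bounded Lipschitz $u$, both $P_tu$ (as $t\downarrow0$) and $\alpha R_\alpha u$ (as $\alpha\to\infty$) converge to $u$ pointwise, hence uniformly on compact sets. By \eqref{eq:harnack}, if $A$ has non-empty interior, then $R_\alpha\one_A$ has positive infimum on each bounded set. Finally, for $q\ge0$ Borel, wherever $R_\alpha q$ is finite,
\begin{equation}\label{eq:exc}
e^{-\alpha t}P_tR_\alpha q=R_\alpha q-\int_0^te^{-\alpha s}P_sq\di s .
\end{equation}

\section{Notions of Laplacian bounds and main results}

For $\eta\in L^1_\loc(\Omega)$, we write $\bD u\le\eta$ in $\Omega$ if $u\in W^{1,2}_\loc(\Omega)$ and
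\begin{equation}\label{eq:weak}
-\int\nabla u\cdot\nabla\phi\di\meas\le\int\eta\phi\di\meas\qquad\text{for all }0\le\phi\in\Lip_0(\Omega).
\end{equation}
The meaning of $\bD u\ge\eta$ and $\bD u=\eta$ is analogous. By density, \eqref{eq:weak} extends to bounded non-negative $\phi\in W^{1,2}(X)$ vanishing outside a set $U\Subset\Omega$.

If equibounded, equi-Lipschitz functions converge pointwise, their gradients converge weakly in $L^2$ on bounded sets, so one can pass to the limit in \eqref{eq:weak}. In particular, approximating $u$ by functions with bounded support,
\[
\bD R_\alpha u=\alpha R_\alpha u-u\qquad\text{in $X$, for every bounded Borel $u$.}
\]

In the next four definitions, $\Omega\subset X$ is open, $f:\Omega\to\R$ is bounded and lower semicontinuous, and $\eta\in\Cb(\Omega)$.

\begin{definition}[Distributional bounds]\label{def:D}
Condition (D) holds if $\bD f\le\eta$ in $\Omega$ and $f=f_*$.
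\end{definition}

The requirement $f=f_*$ only selects a representative (Proposition \ref{prop:reg}). It is needed already on $\R$, since lowering $f$ at one point does not affect \eqref{eq:weak}.

\begin{definition}[Comparison bounds]\label{def:C}
Let $U$ range over the open sets with $U\Subset\Omega$ and $\overline U\ne X$.
\begin{itemize}
\item[(C)] If $g\in\Cb(\overline U)$, $\bD g=\eta$ in $U$ and $g\le f$ on $\partial U$, then $g\le f$ in $U$.
\item[(C$^+$)] If $g\in\Cb(U)$, $\bD g=\eta$ in $U$, and $g-v\in W^{1,2}_0(U)$ for some bounded Lipschitz $v$ with $v\le f$ in $U$, then $g\le f$ in $U$.
\end{itemize}
\end{definition}

\begin{definition}[Viscosity bounds]\label{def:V}
Let $x\in\Omega$, and let $\phi,\vartheta$ range over the continuous functions defined near $x$ such that $f-\phi$ has a local minimum at $x$.
\begin{itemize}
\item[(V)] If $\bD\phi=\vartheta$ near $x$, then $\vartheta(x)\le\eta(x)$.
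\item[(V$^+$)] If $\phi$ is Lipschitz and $\bD\phi\ge\vartheta$ near $x$, then $\vartheta(x)\le\eta(x)$.
\end{itemize}
When no point is specified, these conditions are required at every $x\in\Omega$.
\end{definition}

\begin{definition}[Heat flow bounds]\label{def:H}
Extend $f$ by $0$ outside $\Omega$ and set
\[
\uD f(x):=\limsup_{t\downarrow0}\frac{P_tf(x)-f(x)}t,\qquad \lD f(x):=\liminf_{t\downarrow0}\frac{P_tf(x)-f(x)}t .
\]
Condition (H) is $\uD f\le\eta$ everywhere in $\Omega$. Condition (H$^-$) is $\lD f\le\eta$ everywhere in $\Omega$.
\end{definition}

Conditions (D), (C), (V), (H) are those of \cite{GMS}. Condition (C$^+$) is modelled on the definition of superharmonic functions in \cite[Chapter 9]{BB11}.

\begin{theorem}\label{thm:main}
On every $\RCD(K,\infty)$ space and for all $\Omega,f,\eta$ as above,
\[
\mathrm{(D)}\iff\mathrm{(H)}\iff\mathrm{(H^-)}\iff\mathrm{(V^+)}\iff\mathrm{(C^+)} .
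\]
These conditions imply \textup{(V)} and \textup{(C)}. When $\Omega=X$, they are also equivalent to each of the following:
\begin{itemize}
\item[i)] $f=f_*$ and $\int f\Delta\phi\di\meas\le\int\eta\phi\di\meas$ for all $0\le\phi\in\Test^\infty(X)$ with $\phi,\Delta\phi\in L^1$;
\item[ii)] $P_tf\le f+\int_0^tP_s\eta\di s$ everywhere, for all $t>0$.
\end{itemize}
\end{theorem}

Here, as in \cite{GMS}, $\Test^\infty(X)$ consists of the $\phi\in D(\Delta)\cap L^\infty$ with $|\nabla\phi|\in L^\infty$ and $\Delta\phi\in L^\infty\cap W^{1,2}$.

\begin{theorem}\label{thm:sigma}
If $X$ is $\sigma$-compact, then \textup{(D)}, \textup{(C)}, \textup{(V)} and \textup{(H)} are equivalent for all $\Omega,f,\eta$. If $X$ is not $\sigma$-compact, there is a bounded lower semicontinuous $f:X\to\R$ which satisfies \textup{(V)} but not \textup{(H)}, with $\eta=0$.
\end{theorem}

Before turning to the proofs we check that distributional bounds are local. Without local compactness this needs an argument.

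\begin{lemma}\label{lem:glue}
Let $|u|\le M$ and $\eta\in L^1_\loc(\Omega)$. If $\bD u\le\eta$ in a neighbourhood of each point of $\Omega$, then $\bD u\le\eta$ in $\Omega$. Moreover, for $0\le\chi\in\Lip_0(\Omega)$,
\begin{equation}\label{eq:cacc}
\int\chi^2|\nabla u|^2\di\meas\le16M^2\int|\nabla\chi|^2\di\meas+4M\int\chi^2|\eta|\di\meas .
\end{equation}
\end{lemma}

\begin{proof}
Choose compact sets $Z_j\subset\supp\chi$ with $\meas(\supp\chi\setminus Z_j)\le j^{-2}4^{-j}$, and let $h_j:=\chi\min\{1,j\dist(\cdot,Z_j)\}$. Then $\|h_j\|_{W^{1,2}}\le C2^{-j}$. Hence $\chi_k:=(\chi-\sum_{j\ge k}h_j)^+$ converges to $\chi$ in $W^{1,2}(X)$, with $0\le\chi_k\le\chi$. It vanishes outside the compact set $\supp\chi\cap\bigcap_{j\ge k}\{\dist(\cdot,Z_j)\le1/j\}$.

Using a finite Lipschitz partition of unity on this set, we see that $\chi_ku\in W^{1,2}(X)$ and that \eqref{eq:weak} holds for $\phi=\chi_k$ and for $\phi=\chi_k^2(M-u)$. The second choice and Young's inequality give \eqref{eq:cacc} for $\chi_k$. Letting $k\to\infty$ we get \eqref{eq:cacc} and $\chi u\in W^{1,2}(X)$. As $\chi$ is arbitrary, $u\in W^{1,2}_\loc(\Omega)$. We can now let $k\to\infty$ in \eqref{eq:weak} with $\phi=\chi_k$.
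\end{proof}

\section{Barriers and a variational principle}

\begin{lemma}[Obstacle problem]\label{lem:obst}
Let $\lambda\ge1+\kappa$ and let $h:X\to[0,1]$ be $L$-Lipschitz. There is an $L$-Lipschitz function $b$ with $h\le b\le1$ such that:
\begin{itemize}
\item[i)] $e^{-\lambda t}P_tb\le b$ for all $t>0$, $\bD b\le\lambda b$ in $X$, and $\bD b=\lambda b$ in the interior of $\{h=0\}$;
\item[ii)] for all $0\le\chi\in\Lip_0(X)$, and also for $\chi\equiv1$ if $h$ has bounded support,
\begin{equation}\label{eq:energy}
\lambda\int\chi b^2\di\meas\le\int\chi\,(\lambda h^2+|\nabla h|^2)\di\meas+2L\int|\nabla\chi|\di\meas .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:resLip}, the map $u\mapsto nR_{\lambda+n}(\max\{u,h\})$ preserves the set of $L$-Lipschitz functions with values in $[0,1]$. It is a contraction for the supremum norm. Let $b_n$ be its fixed point and $q_n:=n(h-b_n)^+$. Then $b_n=R_{\lambda+n}(nb_n+q_n)$. By the resolvent identity $R_\lambda q_n$ solves the same linear equation, whose bounded solution is unique. Thus
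\[
b_n=R_\lambda q_n,\qquad\bD b_n=\lambda b_n-q_n,\qquad0\le q_n\le nh .
\]
Together with \eqref{eq:exc}, this gives i) for $b_n$.

Test the equation with $\chi(b_n-h)$. If $h$ has bounded support, then $b_n\in D(\Delta)$ and $\chi\equiv1$ is allowed. Since $q_n(b_n-h)\le0$,
\begin{align*}
\lambda\int\chi b_n(b_n-h)\di\meas&\le-\int\chi\nabla b_n\cdot\nabla(b_n-h)\di\meas-\int(b_n-h)\nabla b_n\cdot\nabla\chi\di\meas\\
&\le\frac14\int\chi|\nabla h|^2\di\meas+L\int|\nabla\chi|\di\meas .
\end{align*}
As $2b_n(b_n-h)\ge b_n^2-h^2$, we get ii) for $b_n$.

Since $X$ is separable, a subsequence of $(b_n)$ converges pointwise to an $L$-Lipschitz function $b$. Properties i) and ii) pass to the limit. Finally, $b_n\ge nR_{\lambda+n}h\to h$, so $b\ge h$.
\end{proof}

\begin{corollary}\label{cor:barriers}
Let $x\in X$ and $\delta>0$.
\begin{itemize}
\item[a)] For every $r>0$ there are $\lambda>0$ and a Lipschitz $b:X\to[0,1]$ with $b(x)<\delta$, $b=1$ outside $B_r(x)$, $\bD b\le\lambda b$ in $X$ and $\bD b=\lambda b$ in $B_{r/2}(x)$.
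\item[b)] Let $\lambda=1+\kappa$. There are a compact set $Z$ and a $2$-Lipschitz $b:X\to[0,2]$ with $b(x)<\delta$, $b\ge\min\{1,\dist(\cdot,Z)\}$, $e^{-\lambda t}P_tb\le b$ for all $t>0$, and $\bD b\le\lambda b$ in $X$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $\meas$ has full support, equi-Lipschitz functions which tend to $0$ in $L^2$ of a fixed ball around $x$ tend to $0$ at $x$.

For a), apply Lemma \ref{lem:obst} to $h=\min\{1,(2\dist(x,\cdot)/r-1)^+\}$. Take $\chi$ supported in $B_{r/2}(x)$ and equal to $1$ near $x$. Then \eqref{eq:energy} gives $\int\chi b^2\di\meas\le C/\lambda$, while $\Lip(b)\le2/r$ for all $\lambda$. It suffices to take $\lambda$ large.

For b), let $b'$ be given by Lemma \ref{lem:obst} for $h'=\min\{1,\dist(x,\cdot)/R\}$, where $R\ge1$. Here $L=1/R$, so for fixed $\chi$ the right hand side of \eqref{eq:energy} tends to $0$ as $R\to\infty$. Fix $R$ such that $b'(x)<\delta/2$. Next, for $Z$ compact, let $b''$ correspond to
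\[
h''=\min\{1,\ \dist(\cdot,Z),\ (R+1-\dist(x,\cdot))^+\}.
\]
By \eqref{eq:energy} with $\chi\equiv1$, we have $\int(b'')^2\di\meas\le2\meas(B_{R+1}(x)\setminus Z)$. So $Z$ can be chosen such that $b''(x)<\delta/2$. Take $b=b'+b''$, and note that $h'+h''\ge\min\{1,\dist(\cdot,Z)\}$.
\end{proof}

\begin{theorem}[Variational principle]\label{thm:var}
Let $G:X\to\R\cup\{+\infty\}$ be lower semicontinuous, bounded from below and not identically $+\infty$. For every $\eps>0$ there is an $\eps$-Lipschitz function $\psi:X\to[0,\eps]$ such that
\[
\bD\psi\le\eps\ \text{ in }X,\qquad P_t\psi\le\psi+\eps t\ \text{ for all }t>0,
\]
and $G+\psi$ attains its minimum.
\end{theorem}

\begin{proof}
Let $\lambda=1+\kappa$ and $a=\min\{1,\eps/2\lambda\}$. Put $G_0=G$. Given $G_{k-1}$, with infimum $\ell_{k-1}$, choose $x_k$ with $G_{k-1}(x_k)\le\ell_{k-1}+4^{-k}$. Let $Z_k,b_k$ be given by Corollary \ref{cor:barriers} b) for $x=x_k$ and $\delta=4^{-k}$, and set $G_k:=G_{k-1}+a2^{-k}b_k$. Then
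\[
\ell_{k-1}\le\ell_k\le G_k(x_k)\le\ell_{k-1}+2\cdot4^{-k}.
\]
Hence $\ell_k$ increases to a finite limit $\ell$, and $G_k(x_k)\to\ell$. For $j\ge k$ we have $G_k(x_j)\le G_j(x_j)\le\ell_{k-1}+3\cdot4^{-k}$ and $G_{k-1}(x_j)\ge\ell_{k-1}$. Subtracting,
\[
\min\{1,\dist(x_j,Z_k)\}\le b_k(x_j)\le3\cdot2^{-k}/a\qquad\text{for all }j\ge k.
\]
So $(x_j)$ is totally bounded, and a subsequence converges to some $y\in X$. By lower semicontinuity, $G_k(y)\le\lim_jG_j(x_j)=\ell$ for every $k$.

Let $\psi:=a\sum_k2^{-k}b_k$. Then $G(y)+\psi(y)\le\ell\le\inf(G+\psi)$. Moreover $0\le\psi\le2a$, $\Lip(\psi)\le2a$ and $\bD\psi\le\lambda\psi\le\eps$. Finally, $P_t\psi-\psi\le(1-e^{-\lambda t})P_t\psi\le\eps t$.
\end{proof}

\section{Proof of the equivalences}

We begin with the pointwise information carried by a distributional bound. The first lemma is the classical regularization of supermedian functions.

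\begin{lemma}\label{lem:ae}
Let $F,\zeta$ be bounded Borel functions on $X$ such that, for every $t>0$,
\begin{equation}\label{eq:super}
P_tF\le F+\int_0^tP_s\zeta\di s\qquad\meas\text{-a.e.}
\end{equation}
Then $F_*=F$ a.e., and $P_tF\le F_*+\int_0^tP_s\zeta\di s$ everywhere.
\end{lemma}

\begin{proof}
Since $p_r(x)\ll\meas$, applying $P_r$ gives $P_{t+r}F\le P_rF+\int_r^{t+r}P_s\zeta\di s$ everywhere. So, as $r\downarrow0$, the continuous functions $P_rF-r\|\zeta\|$ increase to a lower semicontinuous function $\hat F$. It equals $F$ a.e., because $P_rF\to F$ in $L^1_\loc$. Hence $\hat F\le F_*$. The opposite inequality holds because $p_r(x)\ll\meas$ and $p_r(x)\to\delta_x$ weakly. Now let $r\downarrow0$ in the first inequality.
\end{proof}

\begin{proposition}\label{prop:reg}
Let $u,\eta$ be bounded Borel functions on $X$ with $\bD u\le\eta$ in $\Omega$. Then $u_*=u$ a.e.\ in $\Omega$, and $P_tu\to u_*$ everywhere in $\Omega$ as $t\downarrow0$. Moreover, each $x\in\Omega$ has an open neighbourhood $V$ such that
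\begin{equation}\label{eq:local}
P_tu\le u_*+\int_0^tP_s\zeta\di s\qquad\text{in $V$, for all $t>0$,}
\end{equation}
where $\zeta$ is a bounded Borel function on $X$ equal to $\eta$ in $V$.
\end{proposition}

\begin{proof}
Let $B_{2r}(x)\subset\Omega$. Take $b$ from Corollary \ref{cor:barriers} a) with $\delta=1/4$, and set $V:=\{b<1/4\}$. Let $\Phi\in C^2(\R)$ be non-decreasing, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$. Then $w:=\Phi(b)$ vanishes in $V$ and equals $1$ outside $B_r(x)$. By the chain rule,
\[
\bD w\le\theta:=\lambda\Phi'(b)+\Lip(b)^2|\Phi''(b)| ,
\]
and $\theta=0$ in $V$.

Let $M=\|u\|$ and $\Lambda=2M+1$. Let $\Psi\in C^2(\R)$ be concave and non-decreasing, equal to the identity on $(-\infty,M]$ and constant on $[M+1,\infty)$. The function $F:=\Psi(u+\Lambda w)$ satisfies $F\ge u$ on $X$ and $F=u$ in $V$. It equals a constant $c$ outside $B_r(x)$, and $F-c\in W^{1,2}(X)$. Test the inequality for $u+\Lambda w$ with $\phi\Psi'(u+\Lambda w)$, which vanishes outside $B_r(x)$. Since $\Psi''\le0$, we get
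\[
\bD F\le\zeta:=\Psi'(u+\Lambda w)(\eta+\Lambda\theta)\qquad\text{in }X.
\]
Here $\zeta$ is bounded, has bounded support and equals $\eta$ in $V$. For $0\le\phi\in\Lip_0(X)$ it follows that
\[
\frac{\di}{\di t}\int(F-c)P_t\phi\di\meas=-\int\nabla F\cdot\nabla P_t\phi\di\meas\le\int\zeta P_t\phi\di\meas ,
\]
which gives \eqref{eq:super}. Since $P_tu\le P_tF$, Lemma \ref{lem:ae} yields \eqref{eq:local} and $u_*=u$ a.e.\ in $V$. Countably many such sets $V$ cover $\Omega$. Finally, $\liminf_{t\downarrow0}P_tu\ge u_*$ always holds, so \eqref{eq:local} gives $P_tu\to u_*$.
\end{proof}

\begin{corollary}\label{cor:point}
Let $u,f$ be bounded Borel functions on $\Omega$, extended by $0$.
\begin{itemize}
\item[a)] $p_t(x)(X\setminus B_r(x))=o(t)$ for all $x\in X$ and $r>0$. Hence $\uD u(x)$ and $\lD u(x)$ depend only on the values of $u$ near $x$.
\item[b)] If $\bD u\le\eta$ in $\Omega$ with $\eta\in\Cb(\Omega)$, then $\uD u_*\le\eta$ everywhere in $\Omega$.
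\item[c)] If $\bD u=\eta$ in $\Omega$ with $\eta$ bounded, then $u$ has a continuous representative in $\Omega$. For this representative, each point has a neighbourhood on which $|P_tu-u|\le Ct$ for all $t>0$.
\item[d)] If $\phi,\vartheta$ are continuous and satisfy $\bD\phi\ge\vartheta$ near $x\in\Omega$, and $f-\phi$ has a local minimum at $x$, then $\lD f(x)\ge\vartheta(x)$.
\end{itemize}
\end{corollary}

\begin{proof}
Item b) follows from \eqref{eq:local}, because $P_s\zeta(x)\to\eta(x)$. For a), use \eqref{eq:local} with $u=\one_{X\setminus B_r(x)}$, $\Omega=B_r(x)$ and $\eta=0$. For c), apply Proposition \ref{prop:reg} to $\pm u$: the function $u_*=\lim_{t\downarrow0}P_tu=-(-u)_*$ is both lower and upper semicontinuous. For d), item a) gives $\lD f(x)\ge\lD\phi(x)$, and b) applied to $-\phi$ on a small ball gives $\lD\phi(x)\ge\vartheta(x)$.
\end{proof}

\begin{proof}[Proof of ``\textup{(D)} implies \textup{(H)}, and \textup{(H$^-$)} implies \textup{(V$^+$)} and \textup{(V)}'']
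These are items b) and d) of Corollary \ref{cor:point}. It is obvious that (H) implies (H$^-$).
\end{proof}

We now pass from pointwise to distributional bounds. The compact set $Z$ in the next two statements is empty in the proof of Theorem \ref{thm:main}. It is needed for Theorem \ref{thm:sigma}.

\begin{lemma}\label{lem:res}
Let $F:X\to\R$ be bounded and lower semicontinuous, $\zeta\in\Cb(X)$, and $Z\subset X$ compact. Suppose that the pair $(F,\zeta)$ satisfies \textup{(V)} at each point of $Z$ and \textup{(V$^+$)} at each point of $X\setminus Z$. Then
\begin{equation}\label{eq:res}
\alpha R_\alpha F-F\le R_\alpha\zeta\qquad\text{everywhere, for all }\alpha>0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\alpha F-\zeta$ is an increasing limit of bounded continuous functions. So it suffices to show that $\phi:=R_\alpha u\le F$ whenever $u\in\Cb(X)$ and $u\le\alpha F-\zeta$. The function $\phi$ is Lipschitz, and its Laplacian is the continuous function
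\[
\vartheta:=\alpha\phi-u\ge\zeta+\alpha(\phi-F).
\]
Suppose that $\inf(F-\phi)=-2\delta<0$. The infimum is not attained at any $y\in Z$, since there we would have $\vartheta(y)>\zeta(y)$, against (V). By compactness there is $0<\eps<\min\{\delta,\alpha\delta\}$ such that $F-\phi>-2\delta+\eps$ on $Z$.

Apply Theorem \ref{thm:var} to $G=F-\phi$, and let $y$ minimize $F-\phi+\psi$. Then $(F-\phi)(y)\le-2\delta+\eps$. Hence $y\notin Z$ and $\vartheta(y)\ge\zeta(y)+\alpha\delta$. But $\phi-\psi$ is Lipschitz and $\bD(\phi-\psi)\ge\vartheta-\eps$, so (V$^+$) gives $\vartheta(y)\le\zeta(y)+\eps$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:core}
Let $\Omega,f,\eta$ be as in Definition \ref{def:D} and let $Z\subset X$ be compact. If \textup{(V)} holds at each point of $\Omega\cap Z$ and \textup{(V$^+$)} at each point of $\Omega\setminus Z$, then \textup{(D)} holds. In particular, \textup{(V$^+$)} implies \textup{(D)}.
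\end{proposition}

\begin{proof}
By Lemma \ref{lem:glue} it suffices to prove (D) near a given $x\in\Omega$. Let $B_{2r}(x)\subset\Omega$, $M=\|f\|$ and $\Lambda=2M+1$.

\emph{Step 1: the barrier.} Take $b,\lambda$ from Corollary \ref{cor:barriers} a) with $\delta=1/2\Lambda$. Let $h=\min\{2,8\dist(x,\cdot)/r\}$ and $b'=\mu R_\mu h$. Choose $\mu$ so large that $b'(x)<1/2\Lambda$ and $b'\ge1$ on the compact set $Z\setminus B_{r/4}(x)$. Put
\[
w:=b+b',\qquad\theta:=\lambda b+\mu(b'-h)\in\Cb(X).
\]
Then $w\ge0$ is Lipschitz, $\bD w\le\theta$ in $X$, and $\bD w=\theta$ in $B_{r/2}(x)$. Also,
\[
\Lambda w(x)<1,\qquad\{w<1\}\subset B_r(x),\qquad Z\cap\{w<1\}\subset B_{r/4}(x).
\]

\emph{Step 2: a global problem.} Extend $f,\eta$ by $0$ and let $F:=\min\{f+\Lambda w,M+1\}$. This function equals $M+1$ outside $B_r(x)$ and is lower semicontinuous on $X$. In the open set $V:=\{\Lambda w<1\}\cap B_{r/2}(x)$ we have $F=f+\Lambda w<M+1$. Choose $\beta\in\Lip_0(V)$ with $0\le\beta\le1$ and $\beta=1$ near $x$, and set
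\[
\zeta:=\beta(\eta+\Lambda\theta)+(1-\beta)(\|\eta\|+\Lambda\|\theta\|)\in\Cb(X).
\]
Then $\zeta\ge\eta+\Lambda\theta$ everywhere, and $\zeta\ge0$ outside $V$.

We check the hypothesis of Lemma \ref{lem:res}. Let $F-\phi$ have a local minimum at $y$, with $\phi,\vartheta$ as in (V) if $y\in Z$ and as in (V$^+$) otherwise.

If $F(y)=M+1$, then $y\notin V$ and $-\phi$ has a local minimum at $y$. Corollary \ref{cor:point} d) gives $\vartheta(y)\le0\le\zeta(y)$.

If $F(y)<M+1$, then $w(y)<1$, so $y\in B_r(x)$, and $f-(\phi-\Lambda w)$ has a local minimum at $y$. When $y\notin Z$, the pair $(\phi-\Lambda w,\vartheta-\Lambda\theta)$ is admissible in (V$^+$). When $y\in Z$, we have $y\in B_{r/4}(x)$, so this pair is admissible in (V). In both cases $\vartheta(y)\le\eta(y)+\Lambda\theta(y)\le\zeta(y)$.

Thus \eqref{eq:res} holds.

\emph{Step 3: conclusion.} The function $u:=M+1-F\ge0$ is bounded and has bounded support. By \eqref{eq:res}, $\alpha(u-\alpha R_\alpha u)\le\alpha R_\alpha\zeta$. Hence $\int u\,\alpha(u-\alpha R_\alpha u)\di\meas\le\|\zeta\|\,\|u\|_{L^1}$ for all $\alpha$. By the spectral theorem, $u\in W^{1,2}(X)$ and, for $0\le\phi\in\Lip_0(X)$,
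\[
-\int\nabla F\cdot\nabla\phi\di\meas=\lim_{\alpha\to\infty}\int\phi\,\alpha(u-\alpha R_\alpha u)\di\meas\le\int\phi\zeta\di\meas .
\]
By \eqref{eq:res} and lower semicontinuity we also have $F_*\le\liminf_{\alpha\to\infty}\alpha R_\alpha F\le F\le F_*$. Near $x$ we have $f=F-\Lambda w$, $\bD w=\theta$ and $\zeta=\eta+\Lambda\theta$. So $\bD f\le\eta$ and $f=f_*$ near $x$.
\end{proof}

This proves that (D), (H), (H$^-$) and (V$^+$) are equivalent.

\begin{proof}[Proof of the global characterizations in Theorem \ref{thm:main}]
Let $\Omega=X$ and assume (V$^+$), hence (D). Lemma \ref{lem:res} applies to $(f,\eta)$. For $\phi$ as in i) it gives
\[
\int f\,\alpha R_\alpha\Delta\phi\di\meas=\int\phi\,\alpha(\alpha R_\alpha f-f)\di\meas\le\int\phi\,\alpha R_\alpha\eta\di\meas ,
\]
and i) follows as $\alpha\to\infty$. If i) holds, take $\phi=\int_0^tP_s\phi_0\di s$ with $0\le\phi_0\in\Lip_0(X)$. Since $\Delta\phi=P_t\phi_0-\phi_0$, we get \eqref{eq:super} for $(f,\eta)$, and Lemma \ref{lem:ae} gives ii). Clearly ii) implies (H).
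\end{proof}

For the comparison notions we need some facts on the Dirichlet problem.

\begin{lemma}\label{lem:dir}
Let $U$ be open and bounded, with $\overline U\ne X$.
\begin{itemize}
\item[i)] There is a bounded Lipschitz $z\ge0$ on $X$ with $\bD z=z\ge1$ in $U$.
\item[ii)] If $u\in W^{1,2}_0(U)$, $v\in W^{1,2}_\loc(X)$, $v\ge0$ in $U$ and $\bD(u-v)\ge0$ in $U$, then $u\le v$ a.e.\ in $U$.
\item[iii)] For $v$ bounded and Lipschitz and $\eta$ bounded, there is $g\in\Cb(U)$ with $\bD g=\eta$ in $U$ and $g-v\in W^{1,2}_0(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), take a large multiple of $R_1\one_B$, where $B$ is a ball disjoint from $U$. For $u\in\Lip_0(U)$ we then have $\int u^2\di\meas\le-2\int u\nabla u\cdot\nabla z\di\meas$. This gives the Poincar\'e inequality $\|u\|_{L^2}\le2\Lip(z)\|\nabla u\|_{L^2}$ on $W^{1,2}_0(U)$. Item ii) follows by testing with $(u-v^+)^+\in W^{1,2}_0(U)$.

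In iii), a weak solution exists by the Lax--Milgram theorem. By ii) we have $\pm(g-v)\le\|v\|\mp v+\|\eta\|(\|z\|-z)$, so it is bounded. It is continuous by Corollary \ref{cor:point} c).
\end{proof}

\begin{proof}[Proof of ``\textup{(D)} implies \textup{(C$^+$)}'']
Let $U,g,v$ be as in (C$^+$), and let $\chi\in\Lip_0(\Omega)$ equal $1$ on $U$. Lemma \ref{lem:dir} ii), applied to $g-v$ and $\chi f-v$, gives $g\le f$ a.e.\ in $U$. As $g$ is continuous, $g\le f_*=f$ everywhere in $U$.
\end{proof}

\begin{proof}[Proof of ``\textup{(C$^+$)} implies \textup{(V$^+$)}'']
Suppose that $\phi,\vartheta$ violate (V$^+$) at $x$. We may assume that $\phi$ is bounded and Lipschitz on $X$ and that $\phi(x)=f(x)$. On a small ball $U$ around $x$ we have $\phi\le f$ and $\bD\phi\ge\eta+\eps$ for some $\eps>0$. Let $g$ be given by Lemma \ref{lem:dir} iii) with $v=\phi$. Then $u:=g-\phi$ satisfies $\bD u\le-\eps$, so $u\ge0$ in $U$ by Lemma \ref{lem:dir} ii). By (C$^+$), $u(x)\le0$. Thus $x$ is a local minimum point of $u$, and $\lD u(x)\ge0$. This contradicts Corollary \ref{cor:point} b).
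\end{proof}

\begin{proof}[Proof of ``\textup{(H)} implies \textup{(C)}'']
Let $U,g$ be as in (C) and suppose that $\inf_{\overline U}(f-g)<0$. Take $z$ from Lemma \ref{lem:dir} i). Apply Theorem \ref{thm:var} to the function equal to $f-g-2\eps z$ on $\overline U$ and to $+\infty$ elsewhere. For $\eps$ small, the resulting minimum point $y$ satisfies $(f-g)(y)<0$, so $y\in U$. Since $\bD(g+2\eps z-\psi)\ge\eta+\eps$ in $U$, Corollary \ref{cor:point} d) gives $\lD f(y)\ge\eta(y)+\eps$. This contradicts (H).
\end{proof}

The proof of Theorem \ref{thm:main} is complete. We turn to the first half of Theorem \ref{thm:sigma}.

\begin{proof}[Proof of ``\textup{(V)} implies \textup{(D)} on $\sigma$-compact spaces'']
Let $O$ be the open set of points near which (D) holds. By Theorem \ref{thm:main}, (V$^+$) holds at each point of $O$. Suppose that $Y:=\Omega\setminus O$ is non-empty. It is locally closed in $X$, hence a Baire space, and it is covered by countably many compact sets. So there are $x\in Y$, a ball $B_r(x)\subset\Omega$ and a compact set $Z$ with $Y\cap B_r(x)\subset Z$. Proposition \ref{prop:core} on $B_r(x)$ gives $x\in O$, a contradiction. Hence $O=\Omega$, and Lemma \ref{lem:glue} gives (D).
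\end{proof}

To use (C) we need solutions that are continuous up to the boundary.

\begin{lemma}[Regular neighbourhoods]\label{lem:regular}
Let $X$ be $\sigma$-compact, $x\in X$, and let $r>0$ be such that $S:=\{\dist(x,\cdot)=r\}$ is non-empty. There is an open set $U$ with $x\in U\subset B_r(x)$ and with the following property. For each $\xi\in\partial U$ there is a bounded Lipschitz $v$ with $v(\xi)=0$, $v\ge0$ in $U$ and $\bD v\le-1$ in $U$.
\end{lemma}

\begin{proof}
Write $S=\bigcup_{j\ge1}Z_j$ with $Z_j$ compact and non-empty. Let $(y_i)$ be dense in $B_r(x)$, with $y_1=x$. Put $\delta_i:=\dist(y_i,S)/10$ and $B^i:=B_{\delta_i}(y_i)$. These balls cover $B_r(x)$. Let $\rho_j:=\min_{i\le j}\delta_i$ and $A_j:=\{\dist(\cdot,Z_j)\le\rho_j\}$.

Fix $j$. By compactness, $P_t\one_{A_j}\ge1/2$ on $Z_j$ for small $t$. So \eqref{eq:harnack} gives
\[
P_t\one_{A_j}\ge\tfrac14e^{-\rho_j^2/t}\qquad\text{on }A_j .
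\]
For $i\le j$ we have $\dist(B^i,A_j)\ge8\delta_i$. Hence, for $y\in B^i$ and small $t$, \eqref{eq:harnack} and \eqref{eq:DG} give
\[
(P_t\one_{A_j}(y))^2\le\frac{e^{4\delta_i^2/t}}{\meas(B^i)}\int_{B^i}P_t\one_{A_j}\di\meas\le C_je^{-12\rho_j^2/t}.
\]
Thus there is $\tau>0$ such that, for $t\le\tau$, the lower bound above holds and $P_t\one_{A_j}\le\frac12\inf_{A_j}P_t\one_{A_j}$ on $B^1\cup\dots\cup B^j$.

Let $w_j:=R_{\lambda_j}\one_{A_j}$ and $c_j:=\inf_{A_j}w_j$, where $\lambda_j\ge1$. On $B^1\cup\dots\cup B^j$ we have $w_j\le c_j/2+e^{-\lambda_j\tau}$. On the other hand, $c_j\ge ce^{-\lambda_j\tau/2}$ with $c>0$ independent of $\lambda_j$. We can therefore fix $\lambda_j$ so large that
\begin{equation}\label{eq:locfin}
w_j<c_j\qquad\text{on }B^1\cup\dots\cup B^j .
\end{equation}

Set $U:=B_r(x)\cap\bigcap_j\{w_j<c_j\}$. By \eqref{eq:locfin}, $x\in U$, and on each $B^i$ only finitely many of the conditions matter. So $U$ is open. It is disjoint from every $A_j$, and the interiors of the $A_j$ cover $S$. Hence any $\xi\in\partial U$ lies in $B_r(x)$, and so $w_j(\xi)=c_j$ for some $j$. In $U$ we have $\bD w_j=\lambda_jw_j$, and $\inf_Uw_j>0$. Take for $v$ a large multiple of $c_j-w_j$.
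\end{proof}

\begin{proof}[Proof of ``\textup{(C)} implies \textup{(V)} on $\sigma$-compact spaces'']
Suppose that $\phi,\vartheta$ violate (V) at $x$, with $\phi(x)=f(x)$. Choose $r$ so small that $B_{2r}(x)\subset\Omega$, $B_{2r}(x)\ne X$, and that on this ball $\phi,\vartheta$ are bounded, $\phi\le f$ and $\bD\phi=\vartheta\ge\eta+\eps$ for some $\eps>0$. Take $U$ from Lemma \ref{lem:regular}. Let $u\in W^{1,2}_0(U)\cap\Cb(U)$ solve $\bD u=\eta-\vartheta$.

By Lemma \ref{lem:dir} ii), $0\le u\le v\sup_U|\eta-\vartheta|$ for each of the barriers $v$. So $u$ extends continuously by $0$ to $\partial U$. Condition (C), applied to $g=\phi+u$, gives $u(x)\le0$. Thus $x$ is a local minimum point of $u$, while $\bD u\le-\eps$. This contradicts Corollary \ref{cor:point} b).
\end{proof}

\section{Counterexamples without $\sigma$-compactness}

The obstruction is that functions with bounded Laplacian are continuous for a much weaker distance. In analogy with Tataru's distance \cite{Tat92}, set
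\[
\varrho(y,y'):=\inf_{t>0}\Big(t+\sup_{\|u\|\le1}|P_tu(y)-P_tu(y')|\Big).
\]
The supremum is non-increasing in $t$, so $\varrho$ satisfies the triangle inequality. By \eqref{eq:BE}, $\varrho(y,y')\to0$ uniformly as $\dist(y,y')\to0$.

\begin{lemma}\label{lem:rho}
\begin{itemize}
\item[i)] If $\phi$ is continuous and $\bD\phi=\vartheta$ near $x$, with $\vartheta$ bounded, then $|\phi(y)-\phi(y')|\le C\varrho(y,y')$ for all $y,y'$ in a neighbourhood of $x$.
\item[ii)] Every bounded sequence $(y_n)\subset X$ has a $\varrho$-Cauchy subsequence.
\end{itemize}
\end{lemma}

\begin{proof}
Item i) follows from Corollary \ref{cor:point} c). For ii), by \eqref{eq:harnack} the measures $p_t(y_n)$ are tight for each $t\le t_K$. Pass to a subsequence along which they converge weakly for each $t=t_K/k$, $k\ge1$. The functions $P_tu$ with $\|u\|\le1$ are equibounded and equi-Lipschitz. So $P_{2t}u(y_n)=\int P_tu\di p_t(y_n)$ converges uniformly in $u$. Hence $\limsup_{n,n'}\varrho(y_n,y_{n'})\le2t_K/k$ for every $k$.
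\end{proof}

\begin{proof}[Proof of the second half of Theorem \ref{thm:sigma}]
We refine the construction in Hurewicz's theorem \cite[Theorem 7.10]{Kec95}. Let $Y$ be the set of points having no neighbourhood contained in a $\sigma$-compact set. By separability, $X\setminus Y$ is contained in a $\sigma$-compact set, so $Y\ne\emptyset$. For $y\in Y$ and $r>0$, the points of $Y\cap B_r(y)$ which are not atoms of $\meas$ do not form a totally bounded set. Otherwise $B_r(y)$ would be contained in a $\sigma$-compact set, as the atoms are countable.

We construct closed balls $Q_s$ with centres $y_s\in Y$, indexed by the finite sequences $s$ in $\N=\{1,2,\dots\}$. The ball $Q_\emptyset$ is arbitrary. Given $Q_s$ with $s$ of length $k-1$, choose a uniformly separated sequence $(y_{sn})_{n\in\N}$ of non-atoms in $Y$, inside the concentric ball of half the radius. By Lemma \ref{lem:rho} ii) we may assume $\varrho(y_{sn},y_{s(n+1)})\le4^{-k-n}$. Choose the radii so small that the balls $Q_{sn}\subset Q_s$ are uniformly separated and that $Q_{sn}$ has
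\[
\dist\text{-diameter}\le2^{-k},\qquad\varrho\text{-diameter}\le4^{-k-n},\qquad\text{measure}\le2^{-k-(s_1+\dots+s_{k-1}+n)}.
\]
Then $T:=\bigcap_k\bigcup_{s\in\N^k}Q_s$ is closed and $\meas(T)=0$. For $\sigma\in\N^\N$ let $y_\sigma$ be the point of $\bigcap_kQ_{(\sigma_1,\dots,\sigma_k)}$. The map $\sigma\mapsto y_\sigma$ is a homeomorphism onto $T$. Define
\[
f(y_\sigma):=-1+\sum_{k\ge1}2^{-k-\sigma_k},\qquad f:=0\quad\text{on }X\setminus T.
\]
On $T$ the function $f$ is continuous and at most $-1/2$, so $f$ is lower semicontinuous on $X$. Since $P_tf\equiv0$, we have $\lD f=+\infty$ on $T$, and (H) fails.

Condition (V) with $\eta=0$ holds at the points of $X\setminus T$, near which $f$ vanishes. Let $x=y_\sigma\in T$, and let $x_k\in T$ be obtained by increasing $\sigma_k$ by $1$. Then $x_k\to x$ and
\[
f(x_k)=f(x)-2^{-k-\sigma_k-1},\qquad\varrho(x_k,x)\le3\cdot4^{-k-\sigma_k}.
\]
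By Lemma \ref{lem:rho} i), if $\phi$ has continuous Laplacian near $x$, then $(f-\phi)(x_k)<(f-\phi)(x)$ for large $k$. So no test function touches $f$ from below at $x$, and (V) holds there too.
\end{proof}

The function just constructed vanishes almost everywhere. The next example shows that the failure is not merely a matter of representatives, and that it affects (C) as well.

Let $X=\ell^2$, with standard basis $(e_n)$, and let $\meas$ be the product of the Gaussian measures $\mathcal N(0,i^{-2})$, $i\ge1$. This is an $\RCD(0,\infty)$ space, and its heat flow is the Ornstein--Uhlenbeck semigroup (see \cite{ASZ09,AGS14}):
\begin{equation}\label{eq:mehler}
p_t(x)=\bigotimes_{i\ge1}\mathcal N\big(e^{-i^2t}x_i,\ i^{-2}(1-e^{-2i^2t})\big).
\end{equation}

\begin{proposition}\label{prop:OU}
On this space let $\Omega=B_1(0)$ and $f(x)=-|x|^2$. For every $\eta\in\Cb(\Omega)$, conditions \textup{(V)} and \textup{(C)} hold, while \textup{(H)} and \textup{(D)} fail.
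\end{proposition}

\begin{proof}
By \eqref{eq:mehler}, $|P_{2t}u(x+se_n)-P_{2t}u(x)|\le\Lip(P_tu)|s|e^{-n^2t}$. With \eqref{eq:BE} this gives
\begin{equation}\label{eq:weakdir}
\lim_{n\to\infty}\varrho(x+se_n,x)=0\qquad\text{for all }x\in\ell^2,\ s\in\R .
\end{equation}
Let $\phi$ be continuous with bounded Laplacian near $x\in\Omega$, let $a\in\ell^2$, and put $G=f-\phi+\langle a,\cdot\rangle$. By Lemma \ref{lem:rho} i) and \eqref{eq:weakdir}, $G(x+se_n)\to G(x)-s^2$ for all small $s$. So $G$ does not have a local minimum at $x$. Taking $a=0$, we see that (V) holds vacuously.

Let $U,g$ be as in (C) and suppose that $\inf_{\overline U}(f-g)<0$. We use Stegall's principle \cite{Ste78}: on a closed bounded subset of a Hilbert space, a lower semicontinuous function bounded from below attains its minimum after adding $\langle a,\cdot\rangle$, for suitable $a$ of arbitrarily small norm. For small $a$, a minimum point of $f-g+\langle a,\cdot\rangle$ on $\overline U$ satisfies $f-g<0$, and hence lies in $U$. We have just excluded this, so (C) holds.

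Finally, let $x_i=i^{-3/4}/2$, so that $x\in\Omega$. The extension of $f$ by $0$ is at least $-|\cdot|^2$. Hence, by \eqref{eq:mehler},
\[
\frac{P_tf(x)-f(x)}t\ge\sum_{i\ge1}(x_i^2-i^{-2})\frac{1-e^{-2i^2t}}t .
\]
The terms with $i>16$ are positive. By Fatou's lemma, $\lD f(x)\ge\sum_i(i^{1/2}/2-2)=+\infty$. So (H) fails, and (D) fails by Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:nocutoff}
On this space, every $\phi\in\Test^\infty(X)$ with bounded support is zero. Indeed, its continuous representative satisfies $|P_t\phi-\phi|\le t\|\Delta\phi\|_{L^\infty}$ everywhere, so it is globally Lipschitz for $\varrho$. Now use \eqref{eq:weakdir} with $s$ large. Thus the local notion in \cite[Definition 3.2]{GMS}, based on two integrations by parts, can be vacuous when $N=\infty$. This is why we use it only in the global form i) of Theorem \ref{thm:main}.
\end{remark}

\section{Applications}

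We first weaken the pointwise hypothesis, in the spirit of the Euclidean Blaschke--Privalov theorem (see \cite{Pok17} and the references there). A set $N$ is \emph{polar} if there are functions of arbitrarily small $W^{1,2}$ norm which are at least $1$ a.e.\ in a neighbourhood of $N$.

We shall use the following consequence of \eqref{eq:exc}. If $q:X\to[0,\infty]$ is lower semicontinuous, then so is $v:=R_\lambda q$, and
\begin{equation}\label{eq:pot}
\limsup_{t\downarrow0}\frac{P_tv(y)-v(y)}t\le\lambda v(y)-q(y)\qquad\text{whenever }v(y)<\infty .
\end{equation}

\begin{theorem}\label{thm:ae}
Let $f:\Omega\to\R$ be bounded and lower semicontinuous, and let $\eta\in L^1_\loc(\Omega)$. Assume that
\[
\lD f\le\eta\quad\meas\text{-a.e.\ in }\Omega,\qquad\lD f<+\infty\quad\text{in $\Omega$ outside a polar set }N.
\]
Then $\bD f\le\eta$ in $\Omega$. Conversely, if $\eta$ is bounded, $\bD f\le\eta$ and $f=f_*$, then both conditions hold with $N=\emptyset$.
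\end{theorem}

The function $|x|$ on $\R$ shows that the second condition cannot be dropped, even at one point.

\begin{proof}
The converse follows from \eqref{eq:local}. Indeed, $\frac1t\int_0^tP_s\zeta\di s$ is bounded and converges to $\zeta$ in $L^1_\loc$, hence a.e.\ along a sequence $t\downarrow0$.

For the direct statement, by Lemma \ref{lem:glue} we may work in a ball $B\Subset\Omega$ with $\overline B\ne X$. By monotone convergence we may assume $\eta\ge-k$ for some $k$. Take $z$ from Lemma \ref{lem:dir} i) for $U=B$; by Corollary \ref{cor:point} b), $\lD z=\uD z=z$ in $B$. Replacing $(f,\eta)$ by $(f+kz,\eta+kz)$, we may assume $\eta\ge0$ in $B$. Let $M=\|f\|$ and $\Lambda=2M+1$, and fix $\lambda,\eps>0$.

Choose $0\le\eta_\eps\in\Cb(X)$ with $\|\eta-\eta_\eps\|_{L^1(B)}<\eps$. Let $E\subset B$ be a negligible Borel set outside which $\lD f\le\eta$. By outer regularity of $\meas$ there is a lower semicontinuous $q:X\to[0,\infty]$ with
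\[
q\ge\eta-\eta_\eps\ \text{ in }B,\qquad q=+\infty\ \text{ on }E,\qquad\int q\di\meas<\eps .
\]
Put $v=R_\lambda q$, so that $\|v\|_{L^1}<\eps/\lambda$.

Next, let $e$ minimize $\int(|\nabla u|^2+\lambda u^2)\di\meas$ among the functions with $u\ge1$ a.e.\ on an open set $O\supset N$. Choose $O$ so that $\|e\|_{L^2}<\eps$. Then $0\le e\le1$ and $\bD e\le\lambda e\le\lambda$. By Proposition \ref{prop:reg} we may take $e=e_*$. Then $e=1$ on $N$, and $\uD e\le\lambda$ everywhere by Corollary \ref{cor:point} b).

Consider the bounded function
\[
f_\eps:=\min\{f+v+\Lambda e,\ M+1\},
\]
which is lower semicontinuous in $B$. Let $y\in B$. If $f_\eps(y)=M+1$, then $\lD f_\eps(y)\le0$. Otherwise $y\notin N$ and $v(y)\le\Lambda$, so \eqref{eq:pot} gives
\[
\lD f_\eps(y)\le\lD f(y)-q(y)+2\lambda\Lambda\le\eta_\eps(y)+2\lambda\Lambda .
\]
The last inequality is clear for $y\notin E$. For $y\in E$ it holds because $\lD f(y)<+\infty=q(y)$. By Theorem \ref{thm:main}, $\bD f_\eps\le\eta_\eps+2\lambda\Lambda$ in $B$.

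As $\eps\downarrow0$, the functions $f_\eps$ converge to $f$ in $L^2(B)$. By \eqref{eq:cacc} they are bounded in $W^{1,2}_\loc(B)$. Hence $\bD f\le\eta+2\lambda\Lambda$ in $B$, and we let $\lambda\downarrow0$.
\end{proof}

Our second application is a minimum principle of Omori--Yau type. Related statements are \cite[Theorem 5.1]{GMS} and \cite{ZZ16} in finite dimension, and the appendix of \cite{DY22} on proper spaces. The variational principle of \cite{G22} also allows one to avoid a negligible set, but its perturbation is a squared distance, whose Laplacian is not controlled when $N=\infty$. We write $|\nabla^-f|(x):=\limsup_{y\to x}(f(x)-f(y))^+/\dist(x,y)$.

\begin{theorem}\label{thm:OY}
Let $f:X\to\R$ be bounded and lower semicontinuous. There are points $x_n$ with
\[
f(x_n)\to\inf f,\qquad|\nabla^-f|(x_n)\to0,\qquad\liminf_{n\to\infty}\lD f(x_n)\ge0 .
\]
If moreover $f=f_*$ and $\bD f\le C$ for a constant $C\ge0$, the points can be chosen outside any given negligible set $E$.
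\end{theorem}

\begin{proof}
For the first statement take $E=O=\emptyset$ and $C=0$ below. Fix $0<\eps<1/4$. For an open set $O\supset E$ let $q=(C+1)\one_O$ and $v=R_\lambda q$. By \eqref{eq:resLip} we can fix $\lambda\ge1$, independent of $O$, such that $\Lip(v)\le\eps$. Let $\delta=\eps/\lambda$, and choose $x_0$ with $f(x_0)<\inf f+\delta$. The finite measure $A\mapsto R_\lambda\one_A(x_0)$ is absolutely continuous with respect to $\meas$. So we can choose $O$ such that $v(x_0)<\delta$.

Apply Theorem \ref{thm:var} to $f+v$ with parameter $\delta$, and let $y$ minimize $f+v+\psi$. Then $f(y)+v(y)\le\inf f+3\delta$, so $\lambda v(y)\le3\eps$. Minimality gives $|\nabla^-f|(y)\le2\eps$ and, by \eqref{eq:pot},
\[
\lD f(y)\ge q(y)-\lambda v(y)-\delta\ge q(y)-4\eps .
\]
Under the additional assumptions we have $\lD f(y)\le C$ by Theorem \ref{thm:main}, which forces $y\notin O$. Letting $\eps\downarrow0$ gives the sequence.
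\end{proof}

\end{document}
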